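\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}

\title{Ramsey--Tur\'an densities of arbitrary graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

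\begin{document}
\maketitle

\begin{abstract}
We prove an Erd\H os--Stone--Simonovits theorem for the number of copies of $K_s$ in $H$-free graphs with independence number at most $f(n)$. For every $H$ and $s$, and for $n^{1-c(H)}\le f(n)\le ne^{-\omega(\sqrt{\log n})}$, the maximum density is determined by the vertex arboricity of $H$. When $H$ is a clique we also find the density at all smaller scales, apart from a window below each inverse Ramsey function. The bound $e^{(\log n)^{1/2+o(1)}}$ on the width of these windows is best possible at every scale. Finally, we show that octahedra appear much earlier than the corresponding cliques: a positive density of $K_s$ forces $K_{2,\dots,2}$ with $s+1$ parts once $f(n)\le ne^{-\omega((\log n)^{1/(s+1)})}$. For $K_{2,2,2}$ this lowers the exponent $1/2$ in a 2003 theorem of Sudakov to $1/3$.
\end{abstract}

\section{Introduction}

Ramsey's theorem says that a large graph with bounded clique number has a large independent set. The quantitative question is to estimate the \emph{inverse Ramsey function} $Q(p,n)$, the least independence number of a $K_p$-free graph on $n$ vertices. Clearly $Q(2,n)=n$. For fixed $p\ge3$, the Erd\H os--Szekeres bound and a recent construction of Brada\v c \cite{Bradac} show that $Q(p,n)$ equals $n^{1/(p-1)}$ up to a polylogarithmic factor.

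Tur\'an-type problems ask instead how dense an $H$-free graph can be. Let
\[
\tau_s(r)=\frac{s!}{r^s}\binom rs
\]
be the limiting $K_s$-density of the balanced complete $r$-partite graph, with $\tau_s(0)=0$. Erd\H os \cite{Erdos62} showed that $\tau_s(r)$ is the largest limiting $K_s$-density of $K_{r+1}$-free graphs. The Erd\H os--Stone--Simonovits theorem \cite{ESim,EStone} states that the largest limiting edge density of $H$-free graphs is $\tau_2(\chi(H)-1)$.

Ramsey--Tur\'an theory imposes both kinds of restriction at once. Let $\RT(n,K_s,H,m)$ be the maximum number of copies of $K_s$ in an $n$-vertex $H$-free graph $G$ with $\alpha(G)\le m$, or zero if there is no such graph. For a function $f$, put
\[
\varrho_s(H,f)=\lim_{n\to\infty}\frac{\RT(n,K_s,H,f(n))}{\binom ns}
\]
when the limit exists.

In the classical regime, $f(n)/n$ tends to zero arbitrarily slowly. There the edge densities for cliques were found by Erd\H os and S\'os \cite{ESos}, Szemer\'edi \cite{Sz}, Bollob\'as and Erd\H os \cite{BE}, and Erd\H os, Hajnal, S\'os and Szemer\'edi \cite{EHSS}. The case $s\ge3$ was first considered by Balogh, Liu and Sharifzadeh \cite{BLS}. Gao, Jiang, Liu and Sankar \cite{GJLS} reduced it to a finite optimization problem for every forbidden clique; see also \cite{BMP}. Their paper closes with three further directions: an Erd\H os--Stone--Simonovits theorem for general $H$; smaller functions $f$, such as $n^{1-\eps}$ and $\sqrt{n\log n}$; and the triangle density of $K_{2,2,2,2}$-free graphs. The last is an analogue of the question from \cite{EHSS} about the edge density of graphs with no octahedron $K_{2,2,2}$.

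The relevant parameter for us is the \emph{vertex arboricity} $a(H)$, the least number of parts in a partition of $V(H)$ into sets inducing forests. Using dependent random choice, Sudakov \cite{Sudakov} proved that $\varrho_2(H,f)=0$ if $a(H)\le2$ and $f(n)\le ne^{-\omega(\sqrt{\log n})}$. Fox, Loh and Zhao \cite{FLZ} showed that this range is nearly optimal for $K_4$: the Bollob\'as--Erd\H os graph has edge density $1/4-o(1)$ as long as $f(n)\ge ne^{-o(\sqrt{\log n/\log\log n})}$. We determine the density in Sudakov's range for all $H$ and $s$.

\begin{theorem}\label{thm:ess}
For every graph $H$ there is $c>0$ such that the following holds for all $s\ge2$. If $n^{1-c}\le f(n)\le ne^{-\omega(\sqrt{\log n})}$, then
\[
\varrho_s(H,f)=\tau_s(a(H)-1).
\]
\end{theorem}

For cliques we can continue through all the smaller scales.

\begin{theorem}\label{thm:cliques}
Let $p,s,t\ge2$. If $Q(p+1,\lceil n/2\rceil)\le f(n)\le Q(p,n)e^{-\omega(\sqrt{\log n})}$, then
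\[
\varrho_s(K_t,f)=\tau_s\left(\left\lfloor\frac{t-1}{p}\right\rfloor\right).
\]
This applies to $f(n)=n^\gamma$ whenever $\frac1p<\gamma<\frac1{p-1}$, to $f(n)=Q(p+1,n)$, and, with $p=2$, to $f(n)=\sqrt{n\log n}$.
\end{theorem}

The closest earlier work is that of Balogh, Hu and Simonovits \cite{BHS}. Using hypergraph dependent random choice, they showed that a copy of $K_r$ in the cluster graph forces $K_{pr}$ when the independence number is less than $Q(p,ne^{-\omega((\log n)^{1-1/r})})$. For $s=2$, this gives Theorem~\ref{thm:cliques} on a shorter range, and longer ranges are known for a number of pairs $(p,t)$; see \cite{KKL} and the tables in \cite{BCMM}. Their method could also be used to prove the two theorems above on shorter ranges. Our contribution is the exponent $1/2$, independent of $H$ and $s$. It comes from the following statement, which makes no assumption on independent sets. Here $G_1\vee\dots\vee G_r$ is the \emph{join}, formed from disjoint copies of the $G_i$ by adding all edges between different copies.

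\begin{theorem}\label{thm:join}
For all $r,k\ge1$ and $\eps>0$ there is $C$ such that the following holds for large $n$. Every $n$-vertex graph $G$ with $K_r$-density at least $\eps$ has vertex sets $U_1,\dots,U_r$, each of size at least $ne^{-C\sqrt{\log n}}$, such that $G$ contains a copy of every subgraph of $G[U_1]\vee\dots\vee G[U_r]$ with at most $k$ vertices.
\end{theorem}

The exponent $1/2$ cannot be lowered at any of the scales in Theorem~\ref{thm:cliques}. For $p=2$ this is the result of \cite{FLZ}. For $p\ge3$ it follows from the next construction, since Theorem~\ref{thm:cliques} gives density zero when $t=ps$.

\begin{theorem}\label{thm:sharp}
Let $s\ge p\ge3$. If $f(n)\ge n^{1/(p-1)}e^{-o(\sqrt{\log n/\log\log n})}$, then
\[
\RT(n,K_s,K_{ps},f(n))\ge\left(2^{-\binom s2}\tau_s(s)-o(1)\right)\binom ns.
\]
\end{theorem}

Our other main result is that the exponent $1/2$ can be beaten for octahedra. Let $O_r$ be the complete $r$-partite graph with parts of size two.

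\begin{theorem}\label{thm:octa}
For all $s\ge2$ and $\delta>0$ there is $C$ such that the following holds for large $n$. If an $n$-vertex graph $G$ has at least $\delta n^s$ copies of $K_s$ and
\[
\alpha(G)\le n\exp\left(-C(\log n)^{1/(s+1)}\right),
\]
then $G$ contains $O_{s+1}$.
\end{theorem}

Thus the exponent is at most $1/3$ for edges and $K_{2,2,2}$, and at most $1/4$ for triangles and $K_{2,2,2,2}$. In particular, at $f(n)=ne^{-(\log n)^{2/5}}$ the edge density is $1/4$ for $K_4$ and zero for the octahedron, although both graphs have vertex arboricity two. We do not determine the densities of general graphs in the classical regime, and we do not know whether the exponents in Theorem~\ref{thm:octa} are optimal.

\paragraph{Organization.} Section~\ref{sec:reduction} proves Theorem~\ref{thm:join} and turns the Ramsey--Tur\'an problem into a problem about joins. In Section~\ref{sec:joins} we solve that problem in the ranges of Theorems~\ref{thm:ess} and~\ref{thm:cliques}. Sections~\ref{sec:sharp} and~\ref{sec:octa} contain the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:octa}, and each can be read on its own. Section~\ref{sec:conclusion} lists some questions.

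\paragraph{Notation.} Logarithms are natural. The $K_s$-density of a graph is the proportion of its $s$-element vertex sets that are cliques. Two sets or tuples of vertices are \emph{completely joined} if every vertex of one is adjacent to every vertex of the other; they are then disjoint. We write $K_r(\ell)$ for the complete $r$-partite graph with parts of size $\ell$.

\section{Reduction to Joins}\label{sec:reduction}

An independent set in a join lies in one of its factors, so joins are natural candidates for extremal graphs. Their density is governed by the number of factors that can be used.

\begin{defn}
For $n\ge|V(H)|$, let $J(n,H,m)$ be the largest $r\ge0$ for which there are $n$-vertex graphs $G_1,\dots,G_r$, each with independence number at most $m$, whose join is $H$-free.
\end{defn}

Note that $J(n,H,m)<\chi(H)$. The next theorem says that joins are optimal up to a small change in the number of vertices.

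\begin{theorem}\label{thm:reduction}
For every graph $H$, integer $s\ge2$ and $\eps>0$, there is $C$ such that the following holds for large $n$ and all $m$. With $n'=\lceil ne^{-C\sqrt{\log n}}\rceil$,
\[
\tau_s(J(n,H,m))-\eps\le\frac{\RT(n,K_s,H,m)}{\binom ns}\le\tau_s(J(n',H,m))+\eps.
\]
\end{theorem}

\subsection{Counting blow-ups}

We use a theorem of Nikiforov.

\begin{theorem}[\cite{Nikiforov}]\label{thm:nik}
For all $r\ge2$ and $\eps>0$ there is $c>0$ such that, for large $N$, every $N$-vertex graph with $K_r$-density at least $\eps$ contains $K_r(\lfloor c\log N\rfloor)$.
\end{theorem}

Averaging gives a counting version. What matters is that the exponent below is quadratic in $\ell$ for every $r$.

\begin{lemma}\label{lem:count}
For all $r\ge2$ and $\eps>0$ there is $C_0$ such that the following holds for large $n$ and $\ell=\lceil\sqrt{\log n}\rceil$. If $G$ has $n$ vertices and $K_r$-density at least $\eps$, then at least $e^{-C_0\ell^2}n^{r\ell}$ sequences $(\bx_1,\dots,\bx_r)\in(V(G)^\ell)^r$ are pairwise completely joined.
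\end{lemma}

\begin{proof}
Take $c$ from Theorem~\ref{thm:nik} for density $\eps/2$, and let $N=\lceil e^{\ell/c}\rceil\le n$. With probability at least $\eps/2$, a uniformly random $N$-element vertex set has $K_r$-density at least $\eps/2$, and hence contains $K_r(\ell)$. Choose a uniformly random sequence of $r\ell$ distinct vertices from this set. It has the required form with probability at least $(\eps/2)N^{-r\ell}=e^{-O(\ell^2)}$. The sequence is uniform among all sequences of $r\ell$ distinct vertices of $G$, and there are at least $n^{r\ell}/2$ of these.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:join}}

We replace the tuples $\bx_i$, one at a time, by fixed sets of bounded size. Each replacement costs a power of $n$, which is comparable to the loss already present in Lemma~\ref{lem:count}.

For $r=1$ take $U_1=V(G)$. Assume $r\ge2$, and let $\ell$ and $C_0$ be as in Lemma~\ref{lem:count}. Say that $S\subseteq U$ \emph{represents} $U$ if every subgraph of $G[U]$ with at most $k$ vertices has a copy in $G[S]$. By selecting one copy of each isomorphism type, we see that every nonempty $U$ is represented by a nonempty set of size at most $K$, where $K$ depends only on $k$. Put $C_i=C_0+i(K+1)$ and $\delta_i=e^{-C_i\ell^2}$.

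We construct sets $S_1,\dots,S_r$ in turn. Given $S_1,\dots,S_i$, let $\cT_i$ consist of all $(\bx_{i+1},\dots,\bx_r)\in(V(G)^\ell)^{r-i}$ such that
\[
S_1,\dots,S_i,\bx_{i+1},\dots,\bx_r
\]
are pairwise completely joined. We maintain the bound
\begin{equation}\label{eq:invariant}
|\cT_i|\ge\delta_i n^{(r-i)\ell},
\end{equation}
which holds for $i=0$ by Lemma~\ref{lem:count}.

Suppose it holds for some $i<r$. Call $\by\in(V(G)^\ell)^{r-i-1}$ \emph{rich} if $(\bx,\by)\in\cT_i$ for at least $\delta_in^\ell/2$ choices of $\bx$. Sequences that are not rich account for at most half of $\cT_i$, so at least $\delta_in^{(r-i-1)\ell}/2$ sequences are rich. For rich $\by$, let $U(\by)$ be the common neighborhood of $S_1\cup\dots\cup S_i$ and all entries of $\by$. Every extension $\bx$ of $\by$ lies in $U(\by)^\ell$, so
\begin{equation}\label{eq:size}
|U(\by)|\ge(\delta_i/2)^{1/\ell}n\ge e^{-(C_i+1)\ell}n.
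\end{equation}
Choose a set $S(\by)$ of size at most $K$ representing $U(\by)$. There are at most $n^K\le e^{K\ell^2}$ possible sets. Hence one set, which we call $S_{i+1}$, is chosen by at least $\delta_{i+1}n^{(r-i-1)\ell}$ rich sequences. All of them belong to $\cT_{i+1}$, which proves \eqref{eq:invariant} for $i+1$. Let $U_{i+1}=U(\by)$ for any one of these sequences.

At the end, $S_1,\dots,S_r$ are pairwise completely joined and $S_i$ represents $U_i$. The $U_i$ have the required size by \eqref{eq:size}. Given a subgraph of $G[U_1]\vee\dots\vee G[U_r]$ with at most $k$ vertices, embed its part in the $i$th factor into $G[S_i]$. Together these embeddings give a copy in $G$. \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}

For the lower bound, let $r=J(n,H,m)$, which we may assume is positive. Take $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$ vertices from each factor of an $H$-free join witnessing this value.

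For the upper bound we use a standard supersaturation argument. Fix $r<\chi(H)$. By \cite{Erdos62}, there is a constant $N$ such that every $K_{r+1}$-free graph on $N$ vertices has $K_s$-density at most $\tau_s(r)+\eps/2$. If $G$ has $K_s$-density at least $\tau_s(r)+\eps$, then at least an $\eps/2$ proportion of its $N$-element vertex sets contain $K_{r+1}$. So the $K_{r+1}$-density of $G$ is at least some $\eps_r>0$ independent of $n$.

Choose $C$ so that Theorem~\ref{thm:join} holds with parameters $r+1$, $|V(H)|$ and $\eps_r$ for all $r<\chi(H)$. Now let $r=J(n',H,m)$, and suppose that an $n$-vertex $H$-free graph $G$ with $\alpha(G)\le m$ has $K_s$-density at least $\tau_s(r)+\eps$. Theorem~\ref{thm:join} gives $r+1$ induced subgraphs of $G$, each of which we may take to have exactly $n'$ vertices, whose join is $H$-free. This contradicts the definition of $r$. \qed

\section{Identifying the extremal joins}\label{sec:joins}

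It remains to compute $J$. For general graphs the extremal factors have large girth, and for cliques they are Ramsey graphs.

\subsection{Arbitrary graphs}

\begin{lemma}\label{lem:arboricity}
For every graph $H$ with $k$ vertices there is $c>0$ such that $J(n,H,m)=a(H)-1$ whenever $n$ is large and $n^{1-c}\le m\le n/k$.
\end{lemma}

\begin{proof}
By a theorem of Erd\H os \cite{Erdos59}, for some $c>0$ and all large $n$ there is an $n$-vertex graph with girth greater than $k$ and independence number at most $n^{1-c}$. A copy of $H$ in a join of such graphs meets each factor in a forest. So a join of $a(H)-1$ of them is $H$-free.

Conversely, an $n$-vertex graph with independence number at most $n/k$ has chromatic number at least $k$. It therefore has a subgraph of minimum degree at least $k-1$, and contains every forest on at most $k$ vertices. Any join of $a(H)$ such graphs contains $H$.
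\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
Fix $\eps>0$ and take $n'$ from Theorem~\ref{thm:reduction}. For large $n$ we have $n^{1-c}\le f(n)\le n'/|V(H)|$. By Lemma~\ref{lem:arboricity}, both $J(n,H,f(n))$ and $J(n',H,f(n))$ equal $a(H)-1$.
\end{proof}

The same reduction restricts the possible densities at all polynomial scales.

\begin{corollary}
Fix a graph $H$. For all but at most $a(H)-1$ values of $\gamma\in(0,1)$, there is an integer $r$ such that
\[
\limsup_{n\to\infty}\frac{\RT(n,K_s,H,n^\gamma)}{\binom ns}=\tau_s(r)\qquad\text{for every }s\ge2.
\]
\end{corollary}

\begin{proof}
For $1\le i<a(H)$, let $\gamma_i$ be the infimum of the $\gamma\in(0,1)$ such that $J(n,H,n^\gamma)\ge i$ for infinitely many $n$. Put $\gamma_{a(H)}=1$. Suppose $\gamma$ is none of these numbers and exceeds exactly $r$ of them. Then $J(n,H,n^\gamma)\ge r$ infinitely often. Choose $\gamma'\in(\gamma,\gamma_{r+1})$. If $n'=n^{1-o(1)}$, then $n^\gamma\le(n')^{\gamma'}$ for large $n$, and so $J(n',H,n^\gamma)\le r$; when $r=a(H)-1$ this uses Lemma~\ref{lem:arboricity}. Now apply Theorem~\ref{thm:reduction}.
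\end{proof}

\subsection{Cliques}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $r=\lfloor(t-1)/p\rfloor$. The lower bound is trivial for $r\le1$. For $r\ge2$, take the join of $r$ graphs of nearly equal order that are $K_{p+1}$-free and have independence number at most $Q(p+1,\lceil n/2\rceil)$. Its clique number is at most $pr<t$.

For the upper bound, fix $\eps>0$ and take $n'$ from Theorem~\ref{thm:reduction}. Disjoint unions show that $Q(p,n)\le\lceil n/n'\rceil Q(p,n')$. Hence $f(n)<Q(p,n')$ for large $n$, and every $n'$-vertex graph with independence number at most $f(n)$ contains $K_p$. It follows that $J(n',K_t,f(n))\le r$.

The first two examples in the theorem lie in the stated range because $Q(p,n)=n^{1/(p-1)+o(1)}$ \cite{Bradac}. For the third, Hefty, Horn, King and Pfender \cite{HHKP} proved $R(3,k)\ge(\frac12-o(1))k^2/\log k$, which gives $Q(3,\lceil n/2\rceil)\le\sqrt{n\log n}$ for large $n$.
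\end{proof}

\section{Sharpness at every Ramsey threshold}\label{sec:sharp}

To prove Theorem~\ref{thm:sharp}, we combine the sphere construction of Bollob\'as and Erd\H os \cite{BE} with a random induced subgraph of Brada\v c's graph. Sampling from a graph with few independent sets is the method of Mubayi and Verstra\"ete \cite{MV}, which builds on work of Alon and R\"odl \cite{AR}. We sample more vertices than that method allows. The sphere edges compensate by confining every independent set to a small portion of the sample.

The following is established in the proof of Theorem 1.1 of \cite{Bradac}, from Lemmas 2.3, 2.11 and 2.12 there.

\begin{lemma}[\cite{Bradac}]\label{lem:bradac}
For each $p\ge3$ there is $C\ge1$ such that the following holds for every large power of two $q$, with $k=\lceil Cq\log^2q\rceil$. There is a $K_p$-free graph $\Gamma$ with at least $q^{2p-3}/4$ vertices and at most $(eCq^{p-1}/k)^k$ independent sets of size $k$.
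\end{lemma}

We also need concentration of the uniform probability measure $\sigma$ on the unit sphere in $\mathbb R^h$ (see \cite[Chapter 14]{Matousek}). There is an absolute constant $c_0>0$ such that, if two measurable sets are at Euclidean distance at least $d$, one of them has measure at most $2e^{-c_0hd^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\eps>0$, let $n$ be large, and set
\[
h=\left\lfloor\frac{\log n}{p\log\log n}\right\rfloor,\qquad
\mu=\sqrt\eps\,h^{-1/4},\qquad
\eta=2e^{-c_0\eps\sqrt h/4}.
\]
The Voronoi cells of a maximal $(\mu/8)$-separated set partition the sphere into $M$ cells of diameter at most $\mu/4$, where $M\le(17/\mu)^h\le n^{1/(2p)}$. Let $q$ be the least power of two with $q^{p-1}\ge\eta n$, and take $\Gamma$ and $k$ from Lemma~\ref{lem:bradac}. Since $q=n^{1/(p-1)-o(1)}$, we have $|V(\Gamma)|\ge n$ and $k\ge M$. Also
\[
sk=O\big((\eta n)^{1/(p-1)}\log^2n\big)=o(f(n)).
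\]

Let $V$ be a set of size $n$, divided into $s$ classes as equally as possible. Choose a uniformly random injection from $V$ to $V(\Gamma)$. Independently, give each $v\in V$ a uniformly random point $x_v$ of the sphere. Define $G$ on $V$ as follows.
\begin{enumerate}[(a)]
\item Inside a class, add a \emph{blue} edge $uv$ if the images of $u$ and $v$ are adjacent in $\Gamma$.
\item Inside a class, add a \emph{red} edge $uv$ if $\|x_u+x_v\|\le\mu$. An edge may have both colors.
\item Between different classes, add the edge $uv$ if $\langle x_u,x_v\rangle>\mu^2/4$.
\end{enumerate}

We first bound the clique number. If $v_1\dots v_j$ is a red cycle of odd length, then $2x_{v_1}$ is an alternating sum of the $j$ vectors $x_{v_i}+x_{v_{i+1}}$, so $j\ge2/\mu$. Thus any $2p-1$ vertices in a class span a bipartite red graph, and some $p$ of them span no red edge. As $\Gamma$ is $K_p$-free, a clique has at most $2p-2$ vertices in a class, and at most $p-1$ if it has no red edge there. Red edges $uv$ and $u'v'$ in different classes cannot be completely joined, because that would give
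\[
\mu^2<\langle x_u+x_v,\,x_{u'}+x_{v'}\rangle\le\mu^2.
\]
Every clique therefore has at most $(s+1)(p-1)<ps$ vertices.

Next, let $I$ be an independent set within one class, and let $Z$ be the union of the cells meeting $\{x_v:v\in I\}$. Any $z,z'\in Z$ satisfy $\|z+z'\|\ge\mu/2$. Concentration applied to $Z$ and $-Z$ gives $\sigma(Z)\le\eta$. So if $|I|\ge k$, there are a union $Z$ of cells with $\sigma(Z)\le\eta$ and an independent $k$-set of $\Gamma$ whose vertices were all sampled and given points in $Z$. The expected number of such pairs is at most
\[
2^M\left(\frac{eCq^{p-1}}{k}\right)^k\left(\frac{4\eta n}{q^{2p-3}}\right)^k
\le2^M\left(\frac{4e}{\log^2q}\right)^k=o(1).
\]
Hence $\alpha(G)\le sk\le f(n)$ with probability $1-o(1)$.

Finally, take one vertex from each class. As $h\to\infty$, the $\binom s2$ inner products of their points, multiplied by $\sqrt h$, converge jointly to independent standard normal variables. The vertices thus form a clique with probability $\Phi(-\eps/4)^{\binom s2}+o(1)$, where $\Phi$ is the normal distribution function. The $K_s$-density is at most one, so some outcome has both $\alpha(G)\le f(n)$ and $K_s$-density at least $\Phi(-\eps/4)^{\binom s2}\tau_s(s)-o(1)$. Since $\eps$ is arbitrary, the theorem follows.
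\end{proof}

\section{Octahedra and the proof of Theorem~\ref{thm:octa}}\label{sec:octa}

Here is the plan. We take a random $s$-clique $(x_1,\dots,x_s)$ and, for each $i$, a vertex $y_i$ extending it. We require $y_i$ also to extend $b-1$ further random $s$-cliques through $x_i$. If $y_i$ carries about $\ell_i$ units of information given $x_i$, then by symmetry only about $\ell_i/b$ of it concerns the original clique. This is the kind of averaging used in parallel repetition \cite{Raz}. The numbers $\ell_i$ lie roughly between $b^2$ and $\log n$. When $b^{s+1}$ is much larger than $\log n$, two of them have ratio much smaller than $b$. The corresponding two vertices $y_i$ can then be fixed while enough freedom remains to duplicate every $x_i$.

We use a standard consequence of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:box}
Let $X_1,\dots,X_r$ be independent random variables with finite ranges, and let $\cE$ be a set of $r$-tuples with $\Pr[(X_1,\dots,X_r)\in\cE]\ge\rho$. Let $X_i^0,X_i^1$ be copies of $X_i$, all independent.
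\begin{enumerate}[(1)]
\item With probability at least $\rho^{2^r}$, we have $\prod_i\{X_i^0,X_i^1\}\subseteq\cE$.
\item Suppose that $\Pr[X_i=x_i]\le\beta$ for all $i$ and all $(x_1,\dots,x_r)\in\cE$. If $\rho^{2^r}>r\beta$, then $\cE$ contains a product of $r$ two-element sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Cauchy--Schwarz once in each coordinate. For (2), the probability that the event in (1) occurs with $X_i^0=X_i^1$ is at most $\beta$ for each $i$.
\end{proof}

We may assume $\delta<1$. Set
\[
A=100s2^s,\qquad b=\left\lceil A(\log n)^{1/(s+1)}\right\rceil,\qquad\theta=\delta e^{-b},\qquad D=\lceil2/\theta\rceil.
\]
Suppose for a contradiction that $G$ is $O_{s+1}$-free, has at least $\delta n^s$ copies of $K_s$, and satisfies $\alpha(G)\le ne^{-C'b}$, where $C'$ is sufficiently large in terms of $s$ and $\delta$.

Repeatedly delete vertices lying in fewer than $\delta n^{s-1}$ copies of $K_s$. A nonempty graph remains. We still call it $G$, and $n$ remains the original number of vertices. For $x\in V(G)$, let $\cL(x)$ be the set of ordered $(s-1)$-tuples that form an $s$-clique with $x$. Then $\delta n^{s-1}\le|\cL(x)|\le n^{s-1}$, and in particular $|V(G)|\ge\delta n$. Let $Z=\sum_x|\cL(x)|$ be the number of ordered $s$-cliques, and put $\pi(x)=|\cL(x)|/Z$. We have
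\begin{equation}\label{eq:pi}
\delta^2n^s\le Z\le n^s,\qquad\frac\delta n\le\pi(x)\le\frac1{\delta^2n}.
\end{equation}

\subsection{Heavy and light edges}

Call an edge $xy$ \emph{heavy} if $|\cL(x)\cap\cL(y)|\ge\theta n^{s-1}$, and \emph{light} otherwise.

\begin{claim}\label{clm:light}
Every set of more than $D\alpha(G)$ vertices spans a light edge.
\end{claim}

\begin{poc}
It suffices to show that every vertex lies in fewer than $D$ heavy edges, since the graph of heavy edges is then $D$-colorable.

Suppose $x$ has $D$ heavy neighbors $y$. The sizes of the sets $\cL(x)\cap\cL(y)$ sum to at least $2n^{s-1}$, while their union has size at most $n^{s-1}$. By inclusion--exclusion, there are two of these neighbors $y,y'$ for which $\cE=\cL(y)\cap\cL(x)\cap\cL(y')$ satisfies
\[
|\cE|\ge n^{s-1}\Big/\binom D2\ge\frac{\theta^2}5n^{s-1}.
\]
Choose $w_i^0,w_i^1$, for $1\le i\le s-2$, independently and uniformly from the original $n$ vertices. Let $W$ be the set of $z$ such that $\{z\}\times\prod_i\{w_i^0,w_i^1\}\subseteq\cE$. Lemma~\ref{lem:box}(1), applied for each $z$, and convexity give $\E|W|\ge(\theta^2/5)^{2^{s-2}}n$. Outcomes with $w_i^0=w_i^1$ for some $i$ contribute at most $s$ to this expectation. By the choice of $C'$, some outcome has $w_i^0\ne w_i^1$ for all $i$ and $|W|>2\alpha(G)$.

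Then $G[W]$ is not bipartite, so it contains a path $zx'z'$ on three vertices. The pairs $\{y,y'\}$, $\{z,z'\}$, $\{x,x'\}$ and $\{w_i^0,w_i^1\}$ are the parts of a copy of $O_{s+1}$, a contradiction.
\end{poc}

\subsection{Extending a random clique}

Fix an ordering of $V(G)$. For $x\in V(G)$ and $T=(T_1,\dots,T_b)\in\cL(x)^b$, let $\phi(x,T)$ be the first vertex $y$ such that $xy$ is a light edge and $T\in\cL(y)^b$. If there is none, put $\phi(x,T)=*$. Permuting $T_1,\dots,T_b$ does not change $\phi(x,T)$.

Choose $x$ according to $\pi$, then $T$ uniformly from $\cL(x)^b$, and set $y=\phi(x,T)$. Then $(x,T_1)$ is a uniformly random ordered $s$-clique. Write $P(y\mid x)$ for the conditional distribution of $y$ given $x$, and $P(y\mid x,\bw)$ for that given $x$ and $T_1=\bw$. For a vertex $y$ with $P(y\mid x)>0$, define $d(x,y)=-\log P(y\mid x)$. Since $xy$ is light,
\begin{equation}\label{eq:d}
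P(y\mid x)\le(\theta/\delta)^b=e^{-b^2},\qquad\text{that is,}\qquad d(x,y)\ge b^2.
\end{equation}

The \emph{level} of the ordered pair $(x,y)$ is the power of two $\ell$ with $\ell\le d(x,y)<2\ell$. Put $\nu_\ell(x,y)=\pi(x)P(y\mid x)$ if $(x,y)$ has level $\ell$, and $\nu_\ell(x,y)=0$ otherwise. With $\nu_\ell(y)=\sum_x\nu_\ell(x,y)$, we have
\begin{equation}\label{eq:nu}
\nu_\ell(x,y)\le\frac{e^{-\ell}}{\delta^2n},\qquad\nu_\ell(y)\le e^{-\ell},\qquad\sum_y\nu_\ell(y)\le1.
\end{equation}

\begin{defn}
A triple $(x,\bw,y)$ with $\bw\in\cL(x)$ and $P(y\mid x,\bw)>0$ is \emph{good} if it satisfies the following.
\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item\label{g1} $y\ne*$ and $d(x,y)\le2\log n$.
\item\label{g2} $P(y\mid x,\bw)\le e^{8s\,d(x,y)/b}P(y\mid x)$.
\item\label{g3} $\nu_\ell(x,y)\le e^{-\ell/2}\nu_\ell(y)$, where $\ell$ is the level of $(x,y)$.
\end{enumerate}
\end{defn}

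In a good triple, $y$ is adjacent to $x$ and to every entry of $\bw$.

\begin{claim}\label{clm:good}
The random triple $(x,T_1,y)$ is good with probability at least $1-\frac1{2s}$.
\end{claim}

\begin{poc}
For fixed $T$, the vertices $x$ with $T\in\cL(x)^b$ and $\phi(x,T)=*$ span no light edge. There are at most $n^{(s-1)b}$ choices of $T$. By Claim~\ref{clm:light} and \eqref{eq:pi},
\[
\Pr[y=*]\le n^{(s-1)b}\cdot D\alpha(G)\cdot\frac1{\delta^2n}\cdot(\delta n^{s-1})^{-b}
=\frac{D\alpha(G)}{\delta^{b+2}n}=o(1).
\]
Given $x$, the vertices $y$ with $d(x,y)>2\log n$ have total probability at most $1/n$. So \ref{g1} fails with probability $o(1)$.

For \ref{g2}, condition on $x$ and on $y\ne*$, and write $d=d(x,y)$. Now $T$ is uniform on a permutation-invariant subset of $\cL(x)^b$ of size $e^{-d}|\cL(x)|^b$. By subadditivity, the entropy of $T_1$ is at least $\log|\cL(x)|-d/b$. By Bayes' rule, $T_1$ takes the value $\bw$ with probability $R(\bw)/|\cL(x)|$, where $R(\bw)=P(y\mid x,\bw)/P(y\mid x)$. The entropy bound therefore says that
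\[
\E\log R(T_1)\le d/b.
\]
The negative part of $\log R(T_1)$ has expectation at most $1/e$, because $u\log(1/u)\le1/e$ for $0<u\le1$. As $d/b\ge1$, the positive part has expectation at most $2d/b$. By Markov's inequality, \ref{g2} fails with probability at most $1/(4s)$.

If a pair $(x,y)$ of level $\ell$ violates \ref{g3}, then \eqref{eq:nu} gives $\nu_\ell(y)\le e^{-\ell/2}/(\delta^2n)$. Summing over the at most $n$ such vertices $y$, we find that these pairs have total probability at most $\delta^{-2}e^{-\ell/2}$. All levels exceed $b^2/2$ by \eqref{eq:d}, so the sum over all levels is $o(1)$.
\end{poc}

\subsection{Finding the octahedron}

Choose a uniformly random ordered $s$-clique $\bx=(x_1,\dots,x_s)$, and let $\bx_{-i}$ be $\bx$ without its $i$th entry. Given $\bx$, choose $y_1,\dots,y_s$ independently, with $y_i$ distributed as $P(\,\cdot\mid x_i,\bx_{-i})$. By Claim~\ref{clm:good}, all $s$ triples $(x_i,\bx_{-i},y_i)$ are good with probability at least $1/2$.

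When this happens, the levels of the $s$ pairs $(x_i,y_i)$ lie in $(b^2/2,\,2\log n]$. Our choice of $b$ gives
\[
\frac{4\log n}{b^2}\le\frac{4b^{s-1}}{A^{s+1}}\le\left(\frac bA\right)^{s-1}.
\]
Hence two of the levels, consecutive in sorted order, have values $\ell,\ell'$ satisfying
\begin{equation}\label{eq:levels}
b^2/2<\ell\le\ell'\le\min\{\ell b/A,\ 2\log n\}.
\end{equation}
There are $O((\log\log n)^2)$ possibilities for the two indices and the two values, which is at most $b$ for large $n$. Fix one that occurs with probability at least $1/(2b)$. By symmetry, we may take the indices to be $1$ and $2$. Let $\cE$ be the set of all $(\bx,y_1,y_2)$ such that $(x_1,\bx_{-1},y_1)$ and $(x_2,\bx_{-2},y_2)$ are good, with levels $\ell$ and $\ell'$ respectively.

An element of $\cE$ occurs with probability
\[
Z^{-1}P(y_1\mid x_1,\bx_{-1})P(y_2\mid x_2,\bx_{-2}).
\]
By \eqref{eq:pi}, we have $Z^{-1}\le\delta^{-s-2}\prod_i\pi(x_i)$. By \ref{g2} and \eqref{eq:levels}, the product of the other two factors is at most
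\[
e^{16s(\ell+\ell')/b}P(y_1\mid x_1)P(y_2\mid x_2)\le e^{32s\ell/A}P(y_1\mid x_1)P(y_2\mid x_2).
\]
Set $\rho=e^{-33s\ell/A}$. Summing over $\cE$ and using $\ell>b^2/2$, we obtain, for large $n$,
\begin{equation}\label{eq:mass}
\sum_{(\bx,y_1,y_2)\in\cE}\nu_\ell(x_1,y_1)\,\nu_{\ell'}(x_2,y_2)\prod_{i=3}^s\pi(x_i)
\ge\frac{\delta^{s+2}}{2b}e^{-32s\ell/A}\ge2\rho.
\end{equation}

By \eqref{eq:nu}, the terms with $y_1=y_2$ contribute at most $\sum_y\nu_\ell(y)\nu_{\ell'}(y)\le e^{-\ell}\le\rho$. Also $\sum_{y_1,y_2}\nu_\ell(y_1)\nu_{\ell'}(y_2)\le1$. So we can fix distinct vertices $y_1,y_2$ whose terms in \eqref{eq:mass} sum to at least $\rho\,\nu_\ell(y_1)\nu_{\ell'}(y_2)>0$. Let $\cE'=\{\bx:(\bx,y_1,y_2)\in\cE\}$, and take independent random vertices $X_1,\dots,X_s$ with
\[
\Pr[X_1=x]=\frac{\nu_\ell(x,y_1)}{\nu_\ell(y_1)},\qquad
\Pr[X_2=x]=\frac{\nu_{\ell'}(x,y_2)}{\nu_{\ell'}(y_2)},\qquad
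\Pr[X_i=x]=\pi(x)\quad(i\ge3).
\]
Then $\Pr[(X_1,\dots,X_s)\in\cE']\ge\rho$. Put $\beta=\delta^{-2}e^{-\ell/2}$. Every $\bx\in\cE'$ satisfies $\Pr[X_i=x_i]\le\beta$. For $i\le2$ this follows from \ref{g3}, and for $i\ge3$ from \eqref{eq:pi} and $\ell\le2\log n$. Finally, for large $n$,
\[
\rho^{2^s}=e^{-0.33\ell}>s\beta.
\]
By Lemma~\ref{lem:box}(2), there are two-element sets $B_1,\dots,B_s$ with $B_1\times\dots\times B_s\subseteq\cE'$. Every member of $\cE'$ is a clique completely joined to $\{y_1,y_2\}$. Thus $B_1,\dots,B_s$ and $\{y_1,y_2\}$ are the parts of a copy of $O_{s+1}$. This contradiction proves Theorem~\ref{thm:octa}. \qed

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:ess} shows that every graph has reached the density predicted by its arboricity once $\log(n/f(n))$ grows faster than $\sqrt{\log n}$. For $K_4$ the exponent $1/2$ is correct, while for octahedra it is not.

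\begin{problem}
For $s\ge2$, find the infimum of the $\gamma>0$ for which $\varrho_s(O_{s+1},ne^{-(\log n)^\gamma})=0$. Is it $1/(s+1)$? Is it positive?
\end{problem}

Theorem~\ref{thm:cliques} says nothing inside the window just below $Q(p,n)$. Theorem~\ref{thm:sharp} gives positive density there for $K_{ps}$ when $s\ge p$, but each class of that construction may contain cliques of order $2p-2$, which is too costly when one counts edges. The following question from the setting of \cite{BHS,BCMM} is not answered by our arguments.

\begin{problem}
Let $p\ge4$. Are there $K_{2p}$-free graphs with positive edge density and independence number $o(Q(p,n))$?
\end{problem}

\end{document}
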